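# Trees with perfect angles: short proofs and smaller drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan, Eppstein, Goodrich, Kobourov and Nöllenburg proved three results on crossing-free drawings of trees with perfect angular resolution. Unordered trees have straight-line drawings of polynomial area. Ordered trees may need exponential area with straight lines. Ordered trees have circular-arc drawings of polynomial area. We give short, self-contained proofs of all three. Each construction is a single induction and neither draws heavy paths. The bounds also improve. For an $n$-vertex tree, the radius drops from $2n^3$ to $n-1$ with circular arcs, and from $n^{3.0367}$ to $n^2$ with straight lines.

## 1. Introduction

A drawing has *perfect angles* if, at every vertex $v$, consecutive edges meet at angle $2\pi/\deg v$. A tree is *ordered* if the cyclic order of the edges at each vertex is prescribed. A *Lombardi drawing* has perfect angles and edges that are circular arcs or segments.

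### Previous results

Duncan et al. [1] proved the following for crossing-free drawings of $n$-vertex trees with edges of length at least 1.

- Every ordered tree has a Lombardi drawing in a disk of radius $2\cdot4^h n\le 2n^3$. Here $h\le\log_2 n$ is the height of a heavy-path decomposition. Their method also allows arbitrary prescribed angles.
- Every unordered tree has a straight-line drawing with perfect angles in a disk of radius $2\cdot 8^h n\le 2n^4$.
- Straight-line drawings with perfect angles of the *Fibonacci caterpillar* $C_k$ need exponential area. This ordered tree consists of a path on $k$ vertices, the *spine*, with leaves added to give each spine vertex degree 5. At the inner spine vertices, all leaves lie on the same side of the spine.

Both constructions take linear time. Halupczok and Schulz [2] lowered the straight-line radius to $n^{3.0367}$ by using a more elaborate disk packing within the same framework. I know of no later improvement or simplification.

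### What is new

Call vertices and edges *elements*. Call a drawing *spaced* if it is crossing-free and any two elements with no vertex in common are at distance at least 1.

Three measures of area are used in [1]:

- the area of the smallest enclosing disk over the squared length of the shortest edge;
- the squared ratio of the largest to the smallest distance between vertices;
- the same squared ratio for non-adjacent edges.

A spaced drawing in a disk of radius $R$ has area at most $4R^2$ in all three.

**Theorem.**

**(A)** *Let $T$ be an ordered tree on $n$ vertices. Prescribe positive angles between consecutive edges, summing to $2\pi$ at each vertex. Then $T$ has a spaced circular-arc drawing with these angles in a closed disk of radius $n-1$. In particular, it has such a Lombardi drawing.*

**(B)** *Every unordered tree on $n$ vertices has a spaced straight-line drawing with perfect angles in a disk of radius $\min\{n^2,\,3^h n\}$.*

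**(C)** *For $k\ge5$, every crossing-free straight-line drawing of $C_k$ with perfect angles has two spine edges whose lengths have ratio at least $1.15^{k/2-2}$. Its area is $\Omega(1.15^k)$ in all three measures.*

*The drawings in (A) and (B) can be computed in $O(n)$ time and space, with unit-cost real arithmetic, square roots and trigonometric functions.*

### Why the proofs are simpler

The circular-arc construction in [1] lays out heavy paths on concentric circles. It then treats small zones, extended small zones, large zones of even and odd size, and light edges. One step there [1, Lemma 7] separates light siblings by placing two touching disks inside a given disk and rotating the pair. Our observation is that this move can also *place a vertex*, namely at the point where the two disks touch. It then draws the whole tree, and all the other steps disappear. The required rotation has a one-line formula.

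In the straight-line construction we stop requiring a subtree's root to be at the centre of its disk. The largest child can then be handled in the same step as the others. This removes the separate layout of heavy paths, the division into small and large children in [1], and the layers and terminal cases in [2]. We keep two earlier ideas: larger subtrees go farther out, on more widely separated rays [2], and a reflection keeps the largest child away from the parent edge [1].

In the lower bound, a recurrence for edge lengths replaces the argument about minimum-area spirals. Its propagation step parallels the "open" and "locked" sequences of [1].

No result of these papers is assumed below.

### Notation and gluing

We identify the plane with $\mathbb C$ and directions with unit complex numbers. The open disk with centre $c$ and radius $r$ is $D(c,r)$; it is empty if $r=0$. The set of points at distance less than 1 from $X$ is $N(X)$. For a tree $P$ with a vertex $x$, we obtain $P-x$ by deleting $x$ and its edges.

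**Gluing rule.** Suppose spaced drawings of trees $P_1,\dots,P_k$ meet pairwise only at a common vertex $x$, and $N(P_j-x)$ misses $P_l$ whenever $j\ne l$. Then their union is spaced.

Indeed, of two elements with no common vertex, at least one does not contain $x$.

## 2. Circular arcs: proof of (A)

Lines count as circles. For the moment we allow an arc of a line to pass through $\infty$. The final drawing is bounded, so it contains no such arc.

A circle has two open *sides*. A direction at a point of the circle points *weakly into* a side if it points into that side or is tangent to the circle.

**Lemma 1.** *Let $G$ be a side of a circle through $p$. An arc that leaves $p$ weakly into $G$ and ends in $G$ lies in $G\cup\{p\}$.*

*Proof.* Invert about $p$ (a standard device, used for example in [3]). Then $G$ becomes an open half-plane. The arc becomes a ray that starts in this half-plane and does not approach its boundary line. ∎

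**Lemma 2 (splitting a disk).** *Let $a,b\ge0$, and let $p,c$ be points with $|p-c|\ge a+b$ and $|p-c|>|a-b|$. For every direction $u$ there is a direction $t$ with the following property. Put*
$$q=c+i(b-a)t,\qquad A=D(c+ibt,\,a),\qquad B=D(c-iat,\,b).$$
*The oriented circle $\Gamma$ through $p$ and $q$ with direction $u$ at $p$ has direction $t$ at $q$, has $A$ on its left, and has $B$ on its right.*

Note that $A,B\subseteq D(c,a+b)$, so $p\notin A\cup B$. Also $|q-c|=|a-b|$, so $q\neq p$.

*Proof.* Put
$$s=b-a,\qquad w=c-p+isu,\qquad t=\bar u\,w/\bar w .$$
Here $w\ne0$ because $|c-p|>|s|$. The number
$$(q-p)\bar w=(w-isu+ist)\bar w=|w|^2+is(\bar u w-u\bar w)$$
is real, so $w$ is parallel to the chord $pq$. Thus $t$ is the mirror image of $u$ in the direction of this chord, and that is the direction of $\Gamma$ at $q$.

Suppose $a>0$. The centre of $A$ is $q+iat$, so $A$ is tangent to $\Gamma$ at $q$, with its centre to the left of $t$. Hence $\Gamma\setminus\{q\}$ either lies inside $A$ or misses $A$. Since $p\notin A$, it misses $A$, and $A$ is on the left of $\Gamma$. The same argument applies to $B$, whose centre is $q-ibt$. ∎

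In a rooted tree, a *fan at $p$* consists of a vertex $p$, some of its children, and all their descendants, with the edges between them. A fan comes with a position for $p$ and distinct initial directions for its edges at $p$. These directions must lie in a closed half of the unit circle. The *size* of the fan is its number of vertices other than $p$.

**Proposition 3.** *Let $F$ be a fan of size $m$ at $p$, and let $D=D(c,m)$ be any disk with $p\notin D$. Then $F$ has a spaced circular-arc drawing, with the given directions at $p$ and the prescribed angles elsewhere, such that $N(F-p)\subseteq D$.*

We say that $F$ is drawn *into* $D$.

*Proof.* We use induction on $m$. The case $m=0$ is trivial.

*Case 1: $F$ has at least two edges at $p$.* Order their directions clockwise along the half-circle, and let $u$ be the first. Split $F$ into two fans at $p$: the fan $F_A$ containing the first edge, and the fan $F_B$ containing the others. Their sizes $a,b\ge1$ sum to $m$, so Lemma 2 applies.

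By induction, draw $F_A$ into $A$ and $F_B$ into $B$. The edge of $F_A$ at $p$ is tangent to $\Gamma$, and the edges of $F_B$ leave $p$ weakly into the right side of $\Gamma$. By Lemma 1, apart from the point $p$, all of $F_A$ is on the left of $\Gamma$ and all of $F_B$ is on the right. Since $N(F_A-p)\subseteq A$ and $N(F_B-p)\subseteq B$, the gluing rule applies at $p$. Finally, $N(F-p)\subseteq A\cup B\subseteq D$.

*Case 2: $F$ has a single edge $pv$ at $p$, with direction $u$.* If this edge arrives at $v$ in direction $t$, each child edge must leave $v$ in a direction $te^{i\theta}$. The angle $\theta\in(-\pi,\pi)$ is prescribed and does not depend on $t$. The children with $\theta\ge0$ define a fan $F_A$ at $v$, and those with $\theta<0$ define a fan $F_B$. Their sizes $a,b\ge0$ sum to $m-1$, so Lemma 2 applies.

Put $v$ at $q$ and draw $pv$ along $\Gamma$. By induction, draw $F_A$ into $A$ and $F_B$ into $B$. The edges of $F_A$ at $v$, if any, start on the boundary of $A$ and point weakly into $A$. By Lemma 1, $F_A\subseteq A\cup\{q\}$. Likewise $F_B\subseteq B\cup\{q\}$.

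Thus $F-p$ lies within distance $m-1$ of $c$. This gives $N(F-p)\subseteq D$, and in particular $N(p)$ misses $F_A\cup F_B$. The sets $A$, $B$ and $\Gamma$ are pairwise disjoint, so the gluing rule applies at $v$ to $F_A$, $F_B$ and the edge $pv$. ∎

To prove (A), attach a dummy root $p$ to any vertex of $T$, by an edge that bisects one of the angles there. With any position and initial direction, this is a fan of size $n$. Draw it into a disk $D(c,n)$ and delete $p$. Then $N(T)\subseteq D(c,n)$, so $T$ lies within distance $n-1$ of $c$.

Once subtree sizes are known, Case 1 takes constant time and occurs fewer than $n$ times. Case 2 takes $O(\deg v)$ time and occurs once for each $v$. The total time and space are $O(n)$. ∎

## 3. Straight lines: proof of (B)

**Lemma 4.** *Any $d$ equally spaced rays from a point can be listed as $S_0,\dots,S_{d-1}$ so that, for $j\ge1$, the ray $S_j$ makes an angle of at least $2\pi/(3j)$ with every earlier ray.*

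*Proof.* Start with any ray. When $j<d$ rays have been chosen, they leave $j$ gaps. A largest gap spans $g\ge d/j>1$ steps of angle $2\pi/d$. Choose a middle ray of this gap. It is at least $\lfloor g/2\rfloor\ge g/3$ steps from both ends. ∎

Root $T$ anywhere. Let $T_v$ be the subtree rooted at $v$, and let $n_v$ be its number of vertices. Define $r(v)=1$ if $v$ has no children. Otherwise, if the children have values $r_1\ge\dots\ge r_k$, define
$$r(v)=1+r_1+3(r_2+\dots+r_k).\tag{1}$$
For a non-root vertex $v$, we represent its parent edge by an infinite ray from $v$, its *stem*. The stem counts as an edge whose only vertex is $v$.

**Proposition 5.** *The tree $T_v$, together with its stem if $v$ is not the root, has a spaced straight-line drawing with perfect angles in which $N(T_v)$ lies in an open disk of radius $r(v)$.*

*Proof.* We use induction; the claim is clear if $v$ has no children. Otherwise let the children be $v_1,\dots,v_k$, with values $r_1\ge\dots\ge r_k$. Put $v$ at $0$, and take rays $S_0,\dots,S_k$ from Lemma 4, with $S_0$ as the stem. If $v$ is the root, take $k$ rays instead and number them from 1; the angle bound of Lemma 4 still holds.

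Put
$$R=3(r_2+\dots+r_k),\qquad s_1=R+r_1,\qquad s_j=s_{j-1}-r_{j-1}-r_j\quad(j\ge2).$$
For $j\ge2$ we have
$$s_j=R-2(r_2+\dots+r_{j-1})-r_j\ \ge\ (r_2+\dots+r_{j-1})+2r_j\ \ge\ j\,r_j.\tag{2}$$

Take the drawing of $T_{v_j}$ given by induction, with its disk $D_j$ of radius $r_j$. Its stem starts inside $D_j$, so it contains a point at distance $s_j$ from the centre of $D_j$. Cut the stem there and call the new endpoint $v$. The resulting drawing $P_j$ is spaced, since $v\notin D_j$. Move $P_j$ and $D_j$ rigidly so that $v$ is at $0$ and the edge $vv_j$ runs along $S_j$.

We claim that each $D_j$ misses the stem $S_0$ and every $P_l$ with $l\ne j$, after a possible reflection of $P_1$ and $D_1$.

The disk $D_j$ lies in the annulus $s_j-r_j<|z|<s_j+r_j$. These annuli are disjoint and move inward as $j$ grows. So $D_j$ misses all the other disks, and it misses $P_l$ for $l>j$. It remains to show that $D_j$ misses $S_l$ for $l<j$.

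- Let $j\ge2$. Since $\arcsin x\le\pi x/3$ on $[0,\frac12]$, inequality (2) shows that $D_j$ is seen from $0$ under an angle of at most $2\arcsin(1/j)\le2\pi/(3j)$. It is open and meets $S_j$, so it misses all earlier rays.
- Let $j=1$, with $v$ not the root. The angle between $S_0$ and $S_1$ is at least $2\pi/3$. Choose axes so that $S_1$ is the positive real axis and $S_0$ lies in the closed second quadrant. The centre of $D_1$ has positive real part, because $D_1$ meets $S_1$ and does not contain $0$. Reflect $P_1$ and $D_1$ in the real axis, if necessary, to put this centre in the closed fourth quadrant. The point of $S_0$ nearest to it is then $0$, which is not in $D_1$.

This proves the claim. The edges at $v$ lie on distinct rays, and $N(P_j-v)\subseteq D_j$. By the gluing rule, the whole drawing is spaced.

All vertices of $T_v$ lie in the two touching disks $\{|z|\le R\}$ and $D_1$. By convexity, $T_v$ lies in a closed disk of radius $R+r_1$. So $N(T_v)$ lies in an open disk of radius $R+r_1+1=r(v)$. ∎

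**The radius.** At each vertex $v$ with children, call one child $x$ with a largest subtree *heavy*, and call the other children $y$ *light*. In (1) the coefficient 1 goes to the largest value, so
$$r(v)\le1+r(x)+3\sum_y r(y).$$
By induction, and since $n_y\le n_x$,
$$r(v)\le 1+n_x^2+\sum_y\left(2n_xn_y+n_y^2\right)\le1+(n_v-1)^2\le n_v^2 .$$

Let $h_v$ be the largest number of steps to a light child on a downward path from $v$. At the root this is the parameter $h$ of [1]. Since $h_x\le h_v$ and $h_y\le h_v-1$, induction also gives
$$r(v)\le1+3^{h_v}\Big(n_x+\sum_y n_y\Big)\le3^{h_v}n_v .$$

**The running time.** Evaluating (1) needs only a sum and a maximum. The values are integers at most $n^2$, so one radix sort orders all lists of children in $O(n)$ time. Lemma 4 takes $O(d)$ time if the gaps are kept in buckets by length and the buckets are scanned downward. We store the rigid motion applied to each subtree, and compose these motions in one final pass from the root. The total time and space are $O(n)$. This proves (B). ∎

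## 4. The lower bound: proof of (C)

It takes only a few lines to see that *some* ordered trees need exponentially different edge lengths. Give the spine vertices degree 8 instead of 5. The spine then always turns the same way, with interior angles of $45^\circ$. If three consecutive spine edges have lengths $a,b,c$ with $a,c\ge b/\sqrt2$, the first and third meet. So every inner spine edge has a neighbour on the spine that is shorter by a factor of more than $\sqrt2$. Start at a middle edge and keep stepping to such a neighbour. The walk cannot turn back, so it takes at least $k/2-2$ steps.

For $C_k$ itself we look at four edges at a time. The spine turns by $108^\circ$ at each inner vertex, always the same way. Let its edge lengths be $\ell_1,\dots,\ell_{k-1}$, and let $\varphi=(1+\sqrt5)/2$. Call an index $j$ with $2\le j\le k-2$ *rising* if
$$\ell_{j-1}<\ell_{j+1}\qquad\text{and}\qquad \ell_{j-1}+\ell_j<\varphi\,\ell_{j+1}.$$
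Call it *falling* if the same holds with $j-1$ and $j+1$ exchanged. No index is both.

**Lemma 6.** *For $2\le j\le k-3$, either $j$ is rising or $j+1$ is falling.*

*Proof.* Write $a,b,c,d$ for $\ell_{j-1},\dots,\ell_{j+2}$. Up to congruence, the four edges are the vectors $a,\,b\zeta,\,c\zeta^2,\,d\zeta^3$, where $\zeta=e^{3\pi i/5}$. Since $2\cos108^\circ=-1/\varphi$, we have $\varphi+\zeta+\varphi\zeta^2=0$. Multiply this identity by $b$, and separately by $(c-b/\varphi)+(b-c/\varphi)\zeta$. Using $\varphi-1/\varphi=1$, we get
$$\varphi b+b\zeta+\varphi b\,\zeta^2=0,\tag{3}$$
$$(\varphi c-b)+b\zeta+c\zeta^2+(\varphi b-c)\zeta^3=0.\tag{4}$$

Suppose $c\ge\varphi b$. Then $a<\varphi b$, since otherwise the first and third edges meet by (3). So $a<c$ and $a+b<\varphi^2b\le\varphi c$, and $j$ is rising. Symmetrically, if $b\ge\varphi c$, then $j+1$ is falling.

In the remaining case, $\varphi c-b$ and $\varphi b-c$ are both positive. By (4), the first and fourth edges meet unless $a<\varphi c-b$ or $d<\varphi b-c$. The first inequality, together with $b>c/\varphi$, also gives $a<c$, so $j$ is rising. Symmetrically, the second makes $j+1$ falling. ∎

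By Lemma 6, every index before a rising index is rising, and every index after a falling index is falling. Apply the lemma at $j=\lfloor k/2\rfloor$, and reverse the spine if necessary. We find that the indices $2,\dots,m+1$ are all rising, for some $m\ge k/2-2$.

Let $\varepsilon$ and $L$ be the smallest and largest lengths of spine edges. The number $\lambda=1.15$ satisfies $\varphi\lambda^2\le1+\lambda$. We have $\ell_1,\ell_2\ge\varepsilon$, and $\ell_{j+1}>(\ell_{j-1}+\ell_j)/\varphi$ for each rising $j$. By induction, $\ell_j\ge\lambda^{j-2}\varepsilon$ for $j\le m+2$. Hence
$$L/\varepsilon\ge1.15^{k/2-2}.$$

This gives area $\Omega(1.15^k)$ in the first two measures.

For the third measure, leaf edges at the two ends of the shortest spine edge are non-adjacent and at distance at most $\varepsilon$. Let $M$ be the largest distance between two edges. An endpoint $o$ of the shortest spine edge is within $M+\varepsilon$ of every edge. Each spine vertex has two edges meeting at $72^\circ$, so it lies within $(M+\varepsilon)/\sin36^\circ<2(M+\varepsilon)$ of $o$. Thus $L\le4(M+\varepsilon)$, and $(M/\varepsilon)^2=\Omega(1.15^k)$. This proves (C). ∎
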